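\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ffZ}{\mathfrak Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}
\title{The Jacobi lifting and generators of stable orthogonal groups}
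\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Cl\'ery and Gritsenko
on the lifting of Jacobi forms of half-integral index with a character.
We show by induction on the rank that the stable orthogonal group of
$2U\oplus K(-1)$ is generated by $\SL_2(\ZZ)$, the translations by $K$ and
one involution, for every even positive definite lattice $K$.
The proof needs neither Kneser's theorem on reflections,
nor theta integrals, nor the Hecke ring of the Jacobi group.
\end{abstract}
\maketitle

\section{Introduction}

The Jacobi lifting produces a modular form on an orthogonal group of
signature $(2,n)$, with explicit Fourier coefficients, from a single Jacobi
form. It goes back to Maass \cite{M} and to Eichler and Zagier \cite{EZ}
for Siegel modular forms of genus $2$. Gritsenko \cite{G1} extended it to
lattices of higher rank, and Gritsenko and Nikulin
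\cite[Theorem 1.12]{GN} allowed characters and half-integral indices in
rank one. The lifting theorem of Cl\'ery and Gritsenko \cite{CG} contains
all these cases. Applied to products of Jacobi theta-series, it gives
reflective modular forms such as the Borcherds--Enriques form
(see \cite{G2} and \cite{CG}).

Two methods are known for theorems of this type. One can compute the
Fourier expansion of a theta integral, as in \cite[\S 14]{B}.
The shorter method, followed in \cite{CG}, is that of \cite{EZ} and
\cite{G1}. One shows by means of Hecke operators that the lifting is
modular for the Jacobi group $\Gamma^J(K)$, one reads off from its Fourier
expansion that it is invariant under the involution
$V\colon\tau\leftrightarrow\omega$, and one quotes the equality
\begin{equation}\label{eq-gen}
\widetilde{\Orth}^+(2U\oplus K(-1))=\latt{\Gamma^J(K),\,V}.
\end{equation}
The deepest part of this argument is the quotation. The equality
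\eqref{eq-gen} was indicated in \cite[p.~1194]{G1}. The detailed proof by
Gritsenko, Hulek and Sankaran \cite[Proposition 3.4]{GHS} deduces it from
Kneser's theorem on generation by reflections \cite{K}, which depends on
the congruence subgroup property of spin groups. That proof requires
$2U\oplus K(-1)$ to have rank at least $6$ modulo $2$ and at least $5$
modulo $3$. One of these conditions fails whenever the Jacobi form has a
non-trivial character (see the remarks after Theorem \ref{thm-lift}).

In this paper we keep the plan of the second method and make all of it
elementary. The main point is that \eqref{eq-gen} follows in a few lines
from the elementary divisor theorem for $2\times2$ matrices. The usual
reduction (see \cite[Proposition 3.3]{GHS}) corrects an isometry until it
fixes a hyperbolic plane. One is then left with the orthogonal group of
the Lorentzian lattice $U\oplus K(-1)$, where the reduction cannot be
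repeated. We correct the isometry until it fixes a vector of $K$ instead.
Both hyperbolic planes survive in the orthogonal complement, so we can
continue until nothing is left of $K$.

In \S 2 we carry out this induction. It uses the classical Eichler
criterion \cite[\S 10]{E}, which we reprove. The closest argument known to
us is that of Ludwig \cite[\S 2]{L}, who also moves vectors one at a time
with the help of two hyperbolic planes orthogonal to the previous ones. He
obtains transitivity on tuples of vectors rather than generators.

In \S 3 we prove the lifting theorem in the generality of \cite{CG}.
Only three kinds of generators have to be checked, and so the computation
of \cite{CG} with Hecke operators and the Heisenberg group drops out.
The remaining ideas of \S 3 are not new. The sum over matrices of given
determinant is that of \cite[\S 4]{EZ}, the bound for the coefficients is
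Hecke's, and the symmetry of the Fourier expansion is obtained as in
\cite{GN} and \cite{CG}. Apart from textbook facts, we quote only the
level of the character of $\eta^D$.

\section{Generators of the stable orthogonal group}

Let $K$ be an even positive definite lattice, possibly of rank $0$, with
bilinear form $\latt{\cdot,\cdot}$ and dual lattice $K^\vee$. We realize
the sum $2U$ of two hyperbolic planes as the lattice $M_2(\ZZ)$ of
integral matrices $X=\sm\alpha\beta\gamma\delta$. Thus
$$
\Lambda=2U\oplus K(-1)=M_2(\ZZ)\oplus K,\qquad
\Lambda^\vee=M_2(\ZZ)\oplus K^\vee,
$$
and the norm of $w=(X,x)$ is $(w,w)=-2\det X-\latt{x,x}$.
For a point $Z$ of the tube domain
$$
\cH(K)=\{Z=(\tau,\ffZ,\omega)\in\HH\times(K\otimes\CC)\times\HH\mid
2\Im\tau\,\Im\omega>\latt{\Im\ffZ,\Im\ffZ}\}
$$
we put
$$
\pr(Z)=\left(\begin{pmatrix}\tau\omega-\frac12\latt{\ffZ,\ffZ}&\tau\\
\omega&1\end{pmatrix},\ \ffZ\right)\in\Lambda\otimes\CC .
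$$
The cone $\cD^\bullet=\CC^*\pr(\cH(K))$ is one of the two connected
components of the set $\{w\mid (w,w)=0,\ (w,\overline w)>0\}$.
The \emph{stable orthogonal group} $\widetilde{\Orth}^+(\Lambda)$ consists
of the isometries $g$ of $\Lambda$ which preserve $\cD^\bullet$ and
satisfy $gw-w\in\Lambda$ for all $w\in\Lambda^\vee$.

For $A=\sm abcd\in\SL_2(\ZZ)$ and $y\in K$ we define the isometries
\begin{gather*}
\{A\}(X,x)=(AX,x),\qquad V(X,x)=({}^tX,x),\\
P_y(X,x)=\left(\begin{pmatrix}
\alpha-\latt{x,y}-\frac12\delta\latt{y,y}&\beta\\ \gamma&\delta
\end{pmatrix},\ x+\delta y\right).
\end{gather*}
In the coordinates of the tube domain they are given by
\begin{gather*}
\{A\}\pr(Z)=(c\tau+d)\,\pr\Bigl(\frac{a\tau+b}{c\tau+d},\
\frac{\ffZ}{c\tau+d},\ \omega-\frac{c\latt{\ffZ,\ffZ}}{2(c\tau+d)}\Bigr),\\
V\pr(Z)=\pr(\omega,\ffZ,\tau),\qquad P_y\pr(Z)=\pr(\tau,\ffZ+y,\omega).
\end{gather*}
Hence they generate a subgroup $G(K)$ of $\widetilde{\Orth}^+(\Lambda)$.

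We write $T=\sm1101$ and $S=\sm0{-1}10$. In the notation of \cite{CG},
\begin{equation}\label{eq-Heis}
[0,y;0]=P_y,\qquad [y,0;0]=\{S\}^{-1}P_y\{S\},\qquad [0,0;r]=V\{T^r\}V .
\end{equation}
The elements of the first two types generate the minimal Heisenberg group
$H_s(K)$. With the central elements $[0,0;r]$, $r\in\ZZ$, they generate
the Heisenberg group $H(K)$, and $\Gamma^J(K)=\SL_2(\ZZ)\ltimes H(K)$.
Therefore $G(K)$ is the right-hand side of \eqref{eq-gen}.

\begin{lemma}[Eichler criterion]\label{lem-E}
Two primitive vectors of $\Lambda^\vee$ which have the same norm and are
congruent modulo $\Lambda$ lie in the same $G(K)$-orbit.
\end{lemma}

\begin{proof}
Let $(X,\xi)\in\Lambda^\vee$ be primitive. The elements $\{A\}$ and
$V\{A\}V$ multiply $X$ by $\SL_2(\ZZ)$ on the left and on the right and do
not change $\xi$. By the elementary divisor theorem they bring $X$ to the
form $\diag(*,\delta)$, where $\delta\geqslant0$ is the greatest common
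divisor of the entries. After a further multiplication by $S$ the diagonal
of $X$ is zero.

Take $y\in K$ such that $\latt{\xi,y}$ generates the ideal $\latt{\xi,K}$.
The only effect of $P_y$ on our vector is to put $-\latt{\xi,y}$ in the
upper left corner. Now a common divisor of the entries of $X$ also divides
$\xi$ in $K^\vee$, so the entries are coprime. A second use of the
elementary divisor theorem gives $(\diag(*,1),\xi)$. For any
$\xi'\in\xi+K$ the element $P_{\xi'-\xi}$ takes this vector to
$(\diag(\alpha,1),\xi')$, and $\alpha$ is determined by $\xi'$ and the
norm. We can use the same $\xi'$ for both vectors of the lemma.
\end{proof}

\begin{proposition}\label{pr-gen}
For every even positive definite lattice $K$ the group
$\widetilde{\Orth}^+(2U\oplus K(-1))$ is generated by $V$, the elements
$\{A\}$ with $A\in\SL_2(\ZZ)$ and the translations $P_y$ with $y\in K$.
\end{proposition}

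\begin{proof}
Let $g\in\widetilde{\Orth}^+(\Lambda)$. We show that $g\in G(K)$ by
induction on $\rank K$. We are free to multiply $g$ by elements of $G(K)$.
\smallskip

{\bf Rank zero.}
Let $e_{ij}$ be the matrix units. By Lemma \ref{lem-E} we may assume that
$ge_{11}=e_{11}$. Then $g$ preserves the entry $\delta$, which is the
scalar product with $-e_{11}$. So $ge_{22}$ has determinant $0$ and lower
right entry $1$. We reduce it to $e_{22}$ by subtracting multiples of the
second row and column from the first ones. These operations fix $e_{11}$.
Now $g$ fixes $e_{11}$ and $e_{22}$ and acts on the hyperbolic plane
$\ZZ e_{12}+\ZZ e_{21}$ as $\pm1$ or $\pm V$. It maps $(\tau,\omega)$ to
$\pm(\tau,\omega)$ or $\pm(\omega,\tau)$, and the sign is $+$ because $g$
preserves $\HH\times\HH$. Thus $g=1$ or $g=V$.
\smallskip

{\bf Positive rank.}
Take a primitive $\xi\in K^\vee$ and put $u=(0,\xi)$. The vectors $u$ and
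$gu$ satisfy the conditions of Lemma \ref{lem-E}, so we may assume that
$gu=u$. Then $g$ acts on
$$
\Lambda'=\Lambda\cap u^\perp=M_2(\ZZ)\oplus K',\qquad K'=K\cap\xi^\perp,
$$
and it preserves $\cD^\bullet\cap u^\perp=\CC^*\pr(\cH(K'))$. The quotient
$\Lambda/\Lambda'$ is free, so every integral linear form on $\Lambda'$
extends to $\Lambda$. In other words, for each $w'\in(\Lambda')^\vee$
there is $s\in\QQ$ such that $w=w'+su\in\Lambda^\vee$. Therefore
$$
gw'-w'=gw-w\in\Lambda\cap u^\perp=\Lambda',
$$
and $g|_{\Lambda'}\in\widetilde{\Orth}^+(\Lambda')$. By induction
$g|_{\Lambda'}$ is a word in $V$, the $\{A\}$ and the $P_y$ with
$y\in K'$. As isometries of $\Lambda$ all these generators fix $u$. Hence
the same word, read in $G(K)$, agrees with $g$ on $\Lambda'$ and on $u$.
Together these span $\Lambda\otimes\QQ$, so the word is equal to $g$.
\end{proof}

For a fixed weight $k\in\ZZ$ we extend any function $F$ on $\cH(K)$ to the
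cone $\cD^\bullet$ by $F(\lambda\pr(Z))=\lambda^{-k}F(Z)$. The usual slash
operator is then $F|_kg=F\circ g$. A holomorphic $F$ is a
\emph{modular form} of weight $k$ with a character $\Xi$ if
$F|_kg=\Xi(g)F$ for all $g\in\widetilde{\Orth}^+(\Lambda)$. For $K\ne0$ no
condition at the cusps is needed, by the Koecher principle.

\section{Jacobi forms with a character and their lifting}

We put $\ee(z)=e^{2\pi iz}$. Let $D$ be an even divisor of $24$, let
$Q=24/D$, and let $\chi=v_\eta^D$ be the character of the modular form
$\eta^D$. We have $\chi^Q=1$ and $\chi(T)=\ee(1/Q)$. It is classical that
$\chi$ is trivial on the principal congruence subgroup $\Gamma(Q)$
(see \cite[Lemma 1.2]{GN}). So $\chi$ is a character of
$\SL_2(\ZZ/Q\ZZ)$, and we can evaluate it on any rational matrix of
determinant $1$ with denominators prime to $Q$. Since $Q$ divides $12$,
\begin{equation}\label{eq-sq}
a^2\equiv1\bmod Q\qquad\text{for all $a$ prime to $Q$}.
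\end{equation}
For $m$ prime to $Q$ we put $R_m=\diag(1,m)$ and, as in \cite{CG},
$v_{\eta,m}^D(A)=\chi(R_mAR_m^{-1})$. The conjugates of $T$ generate
$\SL_2(\ZZ)$, and $R_mTR_m^{-1}\equiv T^m\bmod Q$ by \eqref{eq-sq}.
Therefore
\begin{equation}\label{eq-chim}
v_{\eta,m}^D=\chi^m .
\end{equation}

Let $L\ne0$ be an even positive definite lattice with bilinear form
$(\cdot,\cdot)$, and let $\chi\times\nu$ be a character of
$\SL_2(\ZZ)\ltimes H_s(L)$. The elements $[y,0;0]$, $[0,y;0]$ and
$[0,-y;0]$ are conjugate under $\SL_2(\ZZ)$. Hence $\nu$ takes the same
value $\nu(y)=\pm1$ on them, and we identify $\nu$ with the homomorphism
$L\to\{\pm1\}$ so obtained. \emph{We assume throughout that $\nu$ is
trivial if $Q$ is odd.} In all cases we then have
\begin{equation}\label{eq-nu}
\nu^Q=1,\qquad \nu^a=\nu\quad\text{for all $a$ prime to $Q$}.
\end{equation}

Let $k\in\ZZ$ and $t\in\QQ_{>0}$. The space $J_{k,L;t}(\chi\times\nu)$ of
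\emph{Jacobi forms} of weight $k$ and index $t$ consists of the
holomorphic functions $\varphi$ on $\HH\times(L\otimes\CC)$ such that
\begin{align}
\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\ffZ}{c\tau+d}\Bigr)
&=\chi(A)(c\tau+d)^k\,\ee\Bigl(\frac{tc(\ffZ,\ffZ)}{2(c\tau+d)}\Bigr)
\varphi(\tau,\ffZ),\label{eq-JA}\\
\varphi(\tau,\ffZ+x\tau+y)
&=\nu(x+y)\,\ee\bigl(-\tfrac t2(x,x)\tau-t(x,\ffZ)\bigr)
\varphi(\tau,\ffZ)\label{eq-JH}
\end{align}
for all $A=\sm abcd\in\SL_2(\ZZ)$ and $x,y\in L$, and
\begin{equation}\label{eq-JF}
\varphi(\tau,\ffZ)=\sum_{\substack{N\geqslant0\\ N\equiv1\bmod Q}}\
\sum_{\substack{l\in\frac12L^\vee\\ Q(l,l)\leqslant2Nt}}
f(N,l)\,\ee\Bigl(\frac{N\tau}Q+(l,\ffZ)\Bigr).
\end{equation}
From now on $K=L(Qt)$, that is, $\latt{x,y}=Qt(x,y)$. On $\cH(K)$ we
consider the function
$\widetilde\varphi(Z)=\varphi(\tau,\ffZ)\,\ee(\omega/Q)$. The equation
\eqref{eq-JA} says that
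\begin{equation}\label{eq-ext}
\widetilde\varphi|_k\{A\}=\chi(A)\,\widetilde\varphi .
\end{equation}
The next lemma is standard, and we prove it for completeness.

\begin{lemma}\label{lem-J}
Let $\varphi\in J_{k,L;t}(\chi\times\nu)$ be non-zero.

{\bf 1.} The lattice $L(t)$ is integral and the lattice $K=L(Qt)$ is even.

{\bf 2.} We have $k>0$, and $f(N,l)=O(N^k)$ for $N\geqslant1$, uniformly
in $l$.
\end{lemma}

\begin{proof}
1. Replace $\tau$ by $\tau+1$ in the equation \eqref{eq-JH} for the pair
$(x,0)$, and compare with the equation for the pair $(x,x)$. This gives
$\nu(x)=\ee(\frac t2(x,x))$. So $L(t)$ is integral because $\nu$ is a
homomorphism, and $K$ is even because $\nu^Q=1$.

2. Put $v=\Im\tau$ and $\ffZ=x\tau+y$ with $x,y\in L\otimes\RR$. On
$\cH(K)$ we have
$$
|\widetilde\varphi(Z)|\leqslant|\varphi(\tau,\ffZ)|\,e^{-\pi tv(x,x)}
\leqslant\sum_{N,l}|f(N,l)|
\exp\Bigl(-2\pi v\Bigl[\frac NQ+(l,x)+\frac t2(x,x)\Bigr]\Bigr).
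$$
The middle term is $L$-periodic in $x$ by \eqref{eq-JH}, so we may take
$x$ in a compact set. The square bracket is non-negative by \eqref{eq-JF},
so the series does not increase with $v$. It converges uniformly in $x$ at
$v=\frac12$, whence $|\widetilde\varphi|\leqslant C$ for
$v\geqslant\frac12$. If $v<\frac12$, we choose $A$ with
$\Im A\tau\geqslant\frac12$. Then $v\leqslant|c\tau+d|\leqslant1$, and
\eqref{eq-ext} gives $|\widetilde\varphi(Z)|\leqslant C\max(1,v^{-k})$.
We now take $\ffZ$ real, let $\Im\omega\to0$ and apply Parseval's
identity:
$$
\sum_{N,l}|f(N,l)|^2e^{-4\pi Nv/Q}\leqslant C^2\max(1,v^{-2k})
\qquad(v>0).
$$
For $k\leqslant0$ this would give $\sum|f(N,l)|^2<\infty$. But by
\eqref{eq-JH} each coefficient is repeated infinitely often up to sign.
Thus $k>0$, and $v=1/N$ gives the bound.
\end{proof}

For $a$ prime to $Q$ let $\sigma_a\in\SL_2(\ZZ)$ be congruent to
$\diag(a^{-1},a)$ modulo $Q$. For $m\geqslant1$ prime to $Q$ we put
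\begin{equation}\label{eq-Fm}
F_m(Z)=\frac1m\sum_{\substack{ad=m,\ a>0\\ b\bmod d}}
a^k\chi(\sigma_a)\,\varphi\Bigl(\frac{a\tau+bQ}d,\,a\ffZ\Bigr)\,
\ee\Bigl(\frac{m\omega}Q\Bigr).
\end{equation}
This is the function written as
$m^{-1}(\widetilde\varphi|_kT_-^{(Q)}(m))\circ\pi_{Qt}$ in the notation
of \cite{CG}.

Suppose that $f(0,0)\ne0$. Then $Q=1$ by \eqref{eq-JF}, the characters
$\chi$ and $\nu$ are trivial, and $\varphi(\tau,0)$ is a non-zero modular
form of weight $k>0$ for $\SL_2(\ZZ)$. So $k$ is even and $k\geqslant4$.
In this case we use the Eisenstein series with the normalization
$$
E_k(\tau)=-\frac{B_k}{2k}+\sum_{a,n\geqslant1}a^{k-1}\ee(an\tau).
$$
If $f(0,0)=0$, the term $f(0,0)E_k$ below means $0$.

\begin{theorem}[Cl\'ery--Gritsenko]\label{thm-lift}
Let $k\in\ZZ$, $t\in\QQ_{>0}$, let $D$ be an even divisor of $24$ and
$Q=24/D$. Let $\varphi\in J_{k,L;t}(v_\eta^D\times\nu)$ be non-zero, with
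$\nu$ trivial if $Q$ is odd. Then for every $\mu\in(\ZZ/Q\ZZ)^*$ the series
$$
\Lift_\mu(\varphi)(Z)=f(0,0)E_k(\tau)+
\sum_{\substack{m\geqslant1\\ m\equiv\mu\bmod Q}}F_m(Z)
$$
converges to a modular form of weight $k$ for
$\widetilde{\Orth}^+(2U\oplus L(-Qt))$ with a character of order $Q$.
This character is equal to $v_{\eta,\mu}^D$ on $\SL_2(\ZZ)$, to $\nu$ on
$H_s(L(Qt))$, to $\ee(\mu r/Q)$ on the central element $[0,0;r]$ and to
$1$ on $V$.
\end{theorem}

\begin{proof}
We write $F=\Lift_\mu(\varphi)$.
\smallskip

{\bf Fourier expansion.}
We substitute \eqref{eq-JF} in \eqref{eq-Fm}. The sum of $\ee(Nb/d)$ over
$b\bmod d$ equals $d$ if $N=nd$ with $n\in\ZZ$, and is zero otherwise. By
\eqref{eq-sq} the conditions $ad\equiv\mu$ and $nd\equiv1$ modulo $Q$ say
that $a$ is prime to $Q$ and $n\equiv d\equiv a\mu$. Therefore
\begin{multline}\label{eq-Four}
F(Z)=c_0+\sum_{\substack{a\geqslant1\\ \gcd(a,Q)=1}}a^{k-1}\chi(\sigma_a)\\
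\times\sum_{\substack{n,d\geqslant0,\ n+d>0\\ n\equiv d\equiv a\mu\bmod Q}}\
\sum_{\substack{l\in\frac12L^\vee\\ Q(l,l)\leqslant2ndt}}
f(nd,l)\,\ee\Bigl(a\Bigl[\frac{n\tau+d\omega}Q+(l,\ffZ)\Bigr]\Bigr).
\end{multline}
Here the terms with $d\geqslant1$ come from $F_{ad}$. The constant $c_0$
and the terms with $d=0$ make up $f(0,0)E_k(\tau)$.
\smallskip

{\bf Convergence.}
On $\cH(K)$ the square bracket in \eqref{eq-Four} has non-negative
imaginary part, because
$$
\frac{n\Im\tau+d\Im\omega}Q\geqslant\frac2Q\sqrt{nd\,\Im\tau\,\Im\omega}
\geqslant\sqrt{(l,l)(\Im\ffZ,\Im\ffZ)}\geqslant|(l,\Im\ffZ)| .
$$
A compact subset of $\cH(K)$ stays in $\cH(K)$ when we subtract a small
$i\varepsilon$ from $\tau$ and $\omega$. On such a set the exponential is
therefore at most $e^{-2\pi\varepsilon a(n+d)/Q}$ in absolute value. The
coefficients (Lemma \ref{lem-J}) and the number of vectors $l$ grow
polynomially in $a$, $n$, $d$. So \eqref{eq-Four} converges absolutely and
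locally uniformly, and $F$ is holomorphic.
\smallskip

{\bf The involution and the translations.}
The series \eqref{eq-Four} is symmetric in $n$ and $d$, so $F|_kV=F$. The
substitution $\ffZ\mapsto\ffZ+y$ with $y\in L$ multiplies each term of
\eqref{eq-Fm} by $\nu(y)^a=\nu(y)$, see \eqref{eq-nu}. The Eisenstein
series occurs only for trivial $\nu$. Hence $F|_kP_y=\nu(y)F$.
\smallskip

{\bf The group $\SL_2(\ZZ)$.}
Let $\mathcal M_m$ be the set of integral $2\times2$ matrices of
determinant $m$. We claim that on the cone $\cD^\bullet$
\begin{equation}\label{eq-cosets}
F_m(X,x)=\frac1m\sum_{B\in\SL_2(\ZZ)\backslash\mathcal M_m}
\chi(BR_m^{-1})^{-1}\,\widetilde\varphi(BXR_m^{-1},x).
\end{equation}
The isometry $(X,x)\mapsto(BXR_m^{-1},x)$ preserves $\cD^\bullet$, because
it comes from the connected group $\SL_2(\RR)\times\SL_2(\RR)$ (divide $B$
and $R_m$ by $\sqrt m$). By \eqref{eq-ext} each summand depends only on
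the coset of $B$. As $Q$ is prime to $m$, the matrices $B=\sm a{bQ}0d$
with $ad=m$, $a>0$ and $b\bmod d$ represent the cosets. For them
$BR_m^{-1}\equiv\sigma_a^{-1}\bmod Q$, and the isometry takes $\pr(Z)$ to
$a^{-1}\pr\bigl(\frac{a\tau+bQ}d,a\ffZ,m\omega\bigr)$. So
\eqref{eq-cosets} agrees with \eqref{eq-Fm} term by term.

Replacing $X$ by $AX$ and $B$ by $BA^{-1}$ in \eqref{eq-cosets}, we get
$F_m|_k\{A\}=\chi(R_mAR_m^{-1})F_m$. For $m\equiv\mu\bmod Q$ this factor
is $v_{\eta,\mu}^D(A)=\chi(A)^\mu$ by \eqref{eq-chim}. The Eisenstein
series has weight $k$ and occurs only for trivial $\chi$. Hence
$F|_k\{A\}=\chi(A)^\mu F$.
\smallskip

{\bf The character.}
We have shown that $\{A\}$, $P_y$ and $V$ multiply $\Lift_\mu(\varphi)$ by
$\chi(A)^\mu$, $\nu(y)=\nu(y)^\mu$ and $1$. By Proposition \ref{pr-gen}
they generate $\widetilde{\Orth}^+(2U\oplus K(-1))$. The function
$\Lift_1(\varphi)$ is not zero, since its coefficient at $\ee(\omega/Q)$
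is $\varphi$. So the group acts on it by a character $\Xi$, and then it
acts on $\Lift_\mu(\varphi)$ by $\Xi^\mu$. The values of $\Xi$ on the
generators are $Q$-th roots of unity and $\Xi(\{T\})=\ee(1/Q)$. Thus $\Xi$
and $\Xi^\mu$ have order $Q$. The values of $\Xi^\mu$ on the Heisenberg
group follow from \eqref{eq-Heis}.
\end{proof}

\noindent
{\bf Remarks to Theorem \ref{thm-lift}.}
1) For $\mu\ne1$ the lifting may vanish identically. The proof shows that
the character of the theorem exists in this case too.

2) If $Q>1$, then $Q$ is divisible by $p=2$ or $p=3$. By Lemma \ref{lem-J}
the bilinear form of $L(Qt)$ vanishes modulo $p$, so $2U\oplus L(-Qt)$ has
rank $4$ modulo $p$. These lattices are covered by Proposition
\ref{pr-gen} but not by \cite[Proposition 3.4]{GHS}.
\smallskip

\noindent
{\bf Example 3.3.} {\it The reflective form of weight $2$ for $4A_1$}
(see \cite{G2} and \cite{CG}). Let
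$\vartheta(\tau,z)=\sum_{r\in\ZZ}\bigl(\frac{-4}r\bigr)
\ee(\frac{r^2\tau}8+\frac{rz}2)$
and $\varphi=\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_4)$. Here $k=2$,
$t=\frac12$, $Q=2$ and $K=L=4A_1$. The expansion \eqref{eq-Four} becomes
$$
\Lift_1(\varphi)=\sum_{\substack{a,n,d\geqslant1\\ \text{odd}}}a
\sum_{r_1^2+\dots+r_4^2=4nd}\Bigl(\frac{-4}{r_1r_2r_3r_4}\Bigr)
e^{\pi ia(n\tau+r_1z_1+\dots+r_4z_4+d\omega)} .
$$
It is a modular form for $\widetilde{\Orth}^+(2U\oplus4A_1(-1))$ with a
character of order $2$.

\begin{thebibliography}{GHS}

\bibitem[B]{B} R.~E. Borcherds,
{\it Automorphic forms with singularities on Grassmannians.}
Invent. Math. {\bf 132} (1998), 491--562.

\bibitem[CG]{CG} F. Cl\'ery, V. Gritsenko,
{\it Modular forms of orthogonal type and Jacobi theta-series.}
Abh. Math. Semin. Univ. Hambg. {\bf 83} (2013), 187--217; arXiv:1106.4733.

\bibitem[E]{E} M. Eichler,
{\it Quadratische Formen und orthogonale Gruppen.} Springer, 1952.

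\bibitem[EZ]{EZ} M. Eichler, D. Zagier,
{\it The theory of Jacobi forms.}
Progress in Mathematics {\bf 55}, Birkh\"auser, 1985.

\bibitem[G1]{G1} V. Gritsenko,
{\it Modular forms and moduli spaces of abelian and K3 surfaces.}
St. Petersburg Math. J. {\bf 6} (1995), 1179--1208.

\bibitem[G2]{G2} V. Gritsenko,
{\it Reflective modular forms in algebraic geometry.} arXiv:1005.3753.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G.~K. Sankaran,
{\it Abelianisation of orthogonal groups and the fundamental group of
modular varieties.} J. Algebra {\bf 322} (2009), 463--478; arXiv:0810.1614.

\bibitem[GN]{GN} V. Gritsenko, V. Nikulin,
{\it Automorphic forms and Lorentzian Kac--Moody algebras. II.}
Internat. J. Math. {\bf 9} (1998), 201--275.

\bibitem[K]{K} M. Kneser,
{\it Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen.}
Math. Ann. {\bf 255} (1981), 453--462.

\bibitem[L]{L} N. Ludwig,
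{\it Irreducibility of primitive special cycles in locally symmetric
spaces of orthogonal type.} arXiv:2611.30782.

\bibitem[M]{M} H. Maass,
{\it \"Uber eine Spezialschar von Modulformen zweiten Grades.}
Invent. Math. {\bf 52} (1979), 95--104.

\end{thebibliography}
\end{document}
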